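# Towards the Second-Order Term of the Steiner Ratio via Electrical Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

The Steiner ratio $\rho_d$ compares Steiner minimal trees with minimum spanning trees in $\mathbb R^d$. Recent preprints show that $\rho_2=\sqrt3/2$ and that $\rho_d$ tends to $C=\sqrt3/(4-\sqrt2)\approx0.6698$. Fu then showed that $\rho_d-C$ has order $d^{-4/3}$, with an asymptotic coefficient between $3.85\cdot10^{-6}$ and $C$. We prove that the coefficient lies between $0.051$ and $0.181$, which reduces the uncertainty from a factor of about $170{,}000$ to less than $3.6$. Both bounds rest on one phenomenon: a long edge can be replaced by a chain of regular simplices whose vertices pay for most of its length, but not for all of it. The proofs use no computer assistance.

## 1 Introduction

Gilbert and Pollak (1968) asked how much a shortest network can save over a minimum spanning tree, both in the plane and in higher dimensions. Ke et al. (2026) raised the planar lower bound to $0.8559$, and proofs of the planar conjecture followed (Bardamov, 2026; Zeng, 2026). What remains is the dependence on the dimension. The value of $\rho_d$ is unknown for every $d\ge3$.

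The strongest general result is due to Fu (2026):
$$3.85\cdot10^{-6}\le\liminf_{d\to\infty} d^{4/3}(\rho_d-C)\le\limsup_{d\to\infty} d^{4/3}(\rho_d-C)\le C .$$
His upper bound joins many nearly concentric simplices by a short tree. One might expect its coefficient $C$ to be optimal. We show that it is not, and we raise the lower coefficient by four orders of magnitude.

> **Theorem 1.** As $d\to\infty$,
> $$C+\Big(\frac1{8\sqrt6}-o(1)\Big)d^{-4/3}\ \le\ \rho_d\ \le\ C+\big(0.181+o(1)\big)d^{-4/3}.$$

Each coefficient is a product of two factors. In a nearly optimal tree, most regular points lie around a short subtree, which we call the *core*. The dimension forces the core to have a certain length per point, and each unit of that length has a net price. A bare edge has price $1$. We construct cores of price less than $0.269$ and prove a lower bound of $1/8$ on the price.

The exponent $4/3$ is Fu's, although our proof does not rely on his theorem. We do not determine the coefficient exactly, and we obtain no new bound on $\rho_3$.

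## 2 Preliminary

### 2.1 Steiner Trees and the Steiner Ratio

For a finite set $V\subset\mathbb R^d$ of *regular points*, let $L_S(V)$ be the length of a shortest network connecting $V$. Let $L_m(V)$ be the length of a minimum spanning tree. Then $\rho_d=\inf_V L_S(V)/L_m(V)$.

We use the following classical facts (Gilbert and Pollak, 1968). Each additional vertex of a shortest network has three edges, whose outgoing unit vectors sum to zero. Cutting the network at its regular points splits it into *full* Steiner minimal trees, in which all regular points are leaves. It therefore suffices to prove lower bounds for full trees.

**Progress in higher dimensions.** Chung and Gilbert (1976) showed that $\lim\rho_d\le C$. The dimension-free lower bounds $1/\sqrt3$ and $0.615$ are due to Graham and Hwang (1976) and Du (1991). The bound $\rho_d\ge C$ was reported in December 2026 by Bardamov and by Eriksson; see Fu (2026).

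Throughout, $c=\sqrt2\,C=0.94729\ldots$. Constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $d\to\infty$, uniformly in $V$.

### 2.2 Mathematical Framework

A *weighted tree* is a rooted tree in which every non-leaf $v$, called a *fork*, has two children $v1,v2$. The edge from $u$ to its parent $u^+$ has a weight $r_u>0$, viewed as a resistance.

At a leaf $u$, let $R_u=r_u$ and let $\omega_u$ be the unit mass at $u$. At a fork, define
$$S_v=R_{v1}+R_{v2},\qquad \alpha_v=R_{v2}/S_v,\qquad\beta_v=R_{v1}/S_v,\qquad A_v=1-\alpha_v\beta_v,$$
$$\omega_v=\alpha_v\omega_{v1}+\beta_v\omega_{v2},\qquad R_v=r_v+\alpha_v\beta_vS_v\quad(v\text{ not the root}).$$
Given positions $x_i$ of the leaves, put $z_v=\sum_i\omega_v(i)x_i$. The *energy* $\mathcal E(x)$ is the minimum of $\sum_u|x_u-x_{u^+}|^2/r_u$ over all positions of the forks.

> **Lemma 2.** Let $o$ be the root.
>
> (a) $\sum_u r_u=\sum_vA_vS_v+\alpha_o\beta_oS_o$.
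>
> (b) $\mathcal E(x)=\sum_v|z_{v1}-z_{v2}|^2/S_v$, and the minimizer places $o$ at $z_o$.
>
> (c) $\mathcal E(x)=\sum_{i<j}\Lambda_{ij}|x_i-x_j|^2$, where the $\Lambda_{ij}\ge0$ depend only on the weights. If $i$ lies below $v1$, $j$ lies below $v2$, and $v\ne o$, then
> $$\Lambda_{ij}\ge\frac{\omega_{v1}(i)\,\omega_{v2}(j)}{S_v+S_v^2/(4r_v)}.$$

This framework gives bounds in both directions. If the weights are at least the edge lengths of a drawing, then $\mathcal E(x)\le\sum r_u$. Conversely, for any weights, the energy-minimizing drawing has length at most $\frac12(\sum r_u+\mathcal E(x))$, by the AM–GM inequality.

## 3 The Lower Bound

There are three difficulties.

1. **Many scales.** The spanning tree may contain edges of very different lengths.
2. **Use of the dimension.** The dimension becomes visible only in groups of more than $d$ points.
3. **Loss of constants.** Stability estimates carry large constants, which must not enter the final coefficient.

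**Overview and section roadmap.** Section 3.1 bounds the excess over $C$ from below by local defects, at all scales at once. Section 3.2 shows that a tree surrounded by many separated points must be long. Section 3.3 charges that length to the defects. Stability is used only to control error terms.

In this section $V$ has a full Steiner minimal tree $T$. Root $T$ at the midpoint of an edge, and use the edge lengths as weights. Write
$$\mathcal D=L_S(V)-C\,L_m(V).$$

### 3.1 Local Defects

The *clusters* at level $t$ are the components of the graph joining points of $V$ at distance at most $t$. For a signed measure $\mu$ on $V$, put $|\mu|_t^2=\sum_X\mu(X)^2$, summed over these clusters. Let $h_v(t)=|\omega_v|_t$.

A cluster is *shared* at a fork $v$ if it contains leaves below both children. Let $\kappa_v(t)$ count the shared clusters. The *scale* $\sigma_v$ is the least $t$ with $\kappa_v(t)\ge1$.

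> **Definition 3.** Put $f_v=h_{v1}+h_{v2}-h_v-\kappa_v$ and $D_v^2=\int_0^\infty t\,|\omega_{v1}-\omega_{v2}|_t^2\,dt$. The *defect* of $v$ is
> $$\varepsilon_v=\frac12\Big(A_vS_v+\frac{D_v^2}{S_v}\Big)-C\int_0^\infty f_v(t)\,dt .$$

> **Theorem 4.** Every $\varepsilon_v$ is nonnegative. With $\Psi=\int_0^\infty(1-h_o)\,dt\ge0$, we have
> $$\mathcal D\ge\sum_v\varepsilon_v+C\Psi,\qquad L_m(V)\le\sum_v\sigma_v .$$

### 3.2 Packing Around a Short Tree

> **Theorem 5.** Let $\mu=n/d\in[2,5]$. For $1\le i\le n$, let $x_i,z_i\in\mathbb R^d$ and $1-o(1)\le\nu_i\le1$. Suppose that
>
> 1. $|x_i-x_j|\ge\max(\nu_i,\nu_j)$ for $i\ne j$;
> 2. $|x_i-z_i|^2\le\nu_i^2/2+d^{-3/4}$;
> 3. the $z_i$ take at most $d^{1/4}$ values, all within $o(d^{-1/3})$ of a tree of length $\ell$.
>
> Then $d^2\ell^6\ge54(\mu-1)(\mu-2)/\mu^2-o(1)$.

### 3.3 The Price of the Core

> **Theorem 6.** Suppose $\mathcal D\le d^{-4/3}L_m(V)$. There are disjoint sets $Q$ of forks, with nonnegative numbers $\sigma_Q$, $B(Q)$ and $\ell_Q$, such that
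>
> (a) $\sum_Q|Q|\sigma_Q\ge(1-o(1))L_m(V)$ and $\sum_QB(Q)=O(\mathcal D)$;
>
> (b) $\sum_{v\in Q}\varepsilon_v\ge\ell_Q/8-o\big(B(Q)+d^{-4/3}|Q|\sigma_Q\big)$;
>
> (c) $\ell_Q\ge(6^{-1/2}-o(1))\,d^{-4/3}|Q|\sigma_Q$.

Summing (b) and using Theorem 4 gives
$$\mathcal D\ge\Big(\frac1{8\sqrt6}-o(1)\Big)d^{-4/3}L_m(V)-o(\mathcal D).$$
If the hypothesis of Theorem 6 fails, then $\mathcal D$ is larger still. This proves the lower bound in Theorem 1. Theorems 4–6 are proved in Appendix C.

## 4 Construction and Results

For points at mutual distance at least $\sqrt2$, the ratio $C$ corresponds to a length of $c$ per point. The next lemma crosses a segment while exceeding this allowance by only about $27\%$ of the segment's length.

> **Lemma 7.** There is a constant $\tau<0.269$ with the following property. Let $m\ge2$ be a power of two and $g=m^{-1/2}$. Let $I$ be a segment of length $\ell$ in a Euclidean space $H$. Then there is a finite set $Y\subset H\oplus H'$, with $\dim H'=O(m(1+\ell/g))$, such that
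>
> (a) distinct points of $Y$ are at distance at least $\sqrt2$;
>
> (b) each point of $Y$ has its $H$-component within $O(g)$ of $I$, and its $H'$-component has norm between $1$ and $1+O(g)$;
>
> (c) some network of length at most $c|Y|+\tau\ell+O(g)$ connects $Y$ and both ends of $I$.

Appendix D proves the lemma and applies it to every edge of a tree joining the centers of many simplices. This gives the upper coefficient $\tau C<0.181$.

| Bound | Core length per unit of $L_m$, times $d^{4/3}$ | Price | Coefficient | Fu (2026) |
|---|---|---|---|---|
| Lower | $1/\sqrt6$ | $1/8$ | $0.051$ | $3.85\cdot10^{-6}$ |
| Upper | $C$ | $0.269$ | $0.181$ | $0.670$ |

## 5 Conclusion

For large $d$, the difference $\rho_d-C$ is now known within a factor of $3.6$. It reflects two separate effects: a packing constraint that depends on the dimension, and a price for length that does not. Chains of simplices, which give the best known examples in low dimensions, also improve the best construction in high dimensions.

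## 6 Limitations and Future Work

**The coefficient is not determined.** Neither factor is known exactly, and we do not prove that $d^{4/3}(\rho_d-C)$ converges.

**The result is asymptotic.** The error terms decay slowly and give nothing useful for small $d$. The conjecture of Smith and Smith (1995) that $\rho_3=0.78419\ldots$ remains open.

# Appendix

## A Related Works

**Lower bounds.** The closest work is Fu (2026). We share its broad plan: use stability and an energy inequality to find many points near a common center, then apply a cubic trace estimate. Integration over cluster levels appears in Bardamov's proof of $\rho_d\ge C$, as presented by Fu. Replacing lengths by weighted squares underlies the algorithm of Smith (1992). The underlying threshold $d^{-2/3}$ for spherical codes is due to Balla (2023). The ingredients added here are the fork-by-fork defects, the price inequality, and the bound on triple products along a tree.

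**Upper bounds.** The binary network for a simplex is due to Chung and Gilbert (1976). The use of graphs of quadratic functions with two levels of offsets follows Fu. Related spherical codes go back to Cameron, Goethals and Seidel (1978). Chains of regular simplices, or *sausages*, were studied by Smith and Smith (1995) and Du and Smith (1996). The new step is to use them as replacements for edges.

## B Mathematical Preliminaries

### B.1 Proof of Lemma 2

For (a), sum $r_u=R_u-\alpha_u\beta_uS_u$ over all $u\ne o$, omitting the last term at leaves.

For (b), use the identity
$$\frac{|y-z_{v1}|^2}{R_{v1}}+\frac{|y-z_{v2}|^2}{R_{v2}}=\frac{|z_{v1}-z_{v2}|^2}{S_v}+\frac{|y-z_v|^2}{\alpha_v\beta_vS_v}.$$
By induction, if the parent of $u$ is fixed at $y$, the least energy of the branch at $u$ is $|y-z_u|^2/R_u$ plus the terms in (b) from its forks. This proves (b).

For (c), the scalar quadratic form $\mathcal E$ vanishes on constants, so it has the stated form. The coefficient $\Lambda_{ij}$ is the current reaching $j$ when $i$ has potential $1$ and all other leaves have potential $0$.

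Let $v$ be the fork separating $i$ and $j$. Let $U\ge r_v$ be the resistance from $v$ to the leaves outside its subtree, with $U=\infty$ at the root. The potential at $v$ is
$$\frac{\omega_{v1}(i)/R_{v1}}{1/R_{v1}+1/R_{v2}+1/U}.$$
A fraction $\omega_{v2}(j)$ of the current entering $v2$ reaches $j$. Hence $\Lambda_{ij}=\omega_{v1}(i)\omega_{v2}(j)/(S_v+R_{v1}R_{v2}/U)$, which gives (c). ∎

### B.2 Inequalities at One Fork

Let $\alpha\in[0,1]$, $\beta=1-\alpha$ and $A=1-\alpha\beta$. For $a,b\ge0$, put
$$e=\sqrt{a^2+b^2},\qquad g=\sqrt{\alpha^2a^2+\beta^2b^2}.$$

> **Lemma 8.**
>
> (i) $\sqrt A\,e\ge c(a+b-g)$. For $e>0$, equality holds exactly when $\alpha=\frac12$ and $a=b$.
>
> (ii) $\sqrt{A-\beta^2/4}\;e\ge\frac35(a-g)+cb$.
>
> (iii) $\sqrt{A-\beta/4}\;e\ge\frac35a+c(b-g)$.
>
> (iv) $\sqrt{A-1/4}\;e\ge\frac35(a+b-g)$.

*Proof.* For (i), use $g\ge(\alpha a+\beta b)/\sqrt2$ and Cauchy–Schwarz, together with
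$$c^2\big[(1-\alpha/\sqrt2)^2+(1-\beta/\sqrt2)^2\big]=\tfrac34+c^2(\alpha-\tfrac12)^2\le\tfrac34+(\alpha-\tfrac12)^2=A.$$

For (ii) and (iii), use $g\ge(3\alpha a+4\beta b)/5$. By Cauchy–Schwarz and $c<0.9473$, part (ii) follows from
$$1-\beta+\tfrac34\beta^2-0.36(0.4+0.6\beta)^2-(0.9473-0.48\beta)^2\ge0.045-0.2634\beta+0.39\beta^2>0.$$
The last polynomial has negative discriminant. Part (iii) follows from
$$0.36(1-c\alpha)^2+c^2(1-0.8\beta)^2\le0.9-1.39\beta+0.9\beta^2\le1-\tfrac54\beta+\beta^2.$$

Part (iv) follows from (i), since $A-\frac14\ge\frac23A$ and $\sqrt{2/3}\,c>\frac35$. ∎

For $S>0$ and $D\ge e$, define
$$\Phi=\tfrac12(AS+D^2/S)-c(a+b-g)-C(D-e).$$
Call $(\alpha,a,b,S)$ *balanced* if $a>0$, $|\alpha-\frac12|\le10^{-3}$, and both $b/a$ and $S/(\sqrt{8/3}\,a)$ are within $10^{-3}$ of $1$.

> **Lemma 9.** We have $\Phi\ge(\sqrt3/2-C)(D-e)\ge0$. For unbalanced data, $a+b+S+D=O(\Phi)$. In all cases,
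> $$g\le0.71\min(a,b)+O(\Phi),\qquad S+D=O(\min(a,b)+\Phi).$$

*Proof.* The first claim follows from AM–GM and Lemma 8(i). Moreover, $\Phi=0$ only if $D=e$, $\alpha=\frac12$, $a=b$ and $S=\sqrt{8/3}\,a$.

By homogeneity, normalize $a+b+S+D=1$. Then $\Phi\to\infty$ as $S\to0$, so compactness gives the second claim. The last two estimates hold directly for balanced data, and follow from the second claim otherwise. ∎

## C Proofs of Theorems in Section 3

### C.1 Proof of Theorem 4

Set $\sigma_u=0$ at leaves, and define
$$a_u=\frac1{\sqrt2}\int_0^{\sigma_{u^+}}h_u\,dt,\qquad\bar g_u=\frac1{\sqrt2}\int_0^{\sigma_u}h_u\,dt .$$
Fix a fork $v$ and omit its subscript. Use the notation of B.2 with $a=a_{v1}$ and $b=a_{v2}$. Put $\delta(t)=|\omega_1-\omega_2|_t^2\le2$.

**Levels below $\sigma$.** No cluster is shared, so $\delta=h_1^2+h_2^2$ is nondecreasing and $h^2=\alpha^2h_1^2+\beta^2h_2^2$. Minkowski's inequality gives $\bar g\ge g$. For $D_-^2=\int_0^\sigma t\delta\,dt\le\sigma^2$, Cauchy–Schwarz gives
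$$2D_-^2=\sigma\int_0^\sigma\delta+\iint_{s<t<\sigma}(\delta(t)-\delta(s))\ \ge\ 2e^2+\iint_{s<t<\sigma}(\delta(t)-\delta(s)).\tag{1}$$

**Levels above $\sigma$.** Put $J=\int_\sigma^\infty\delta$. Since $\delta\le2$, we have $\int_\sigma^\infty t\delta\ge\sigma J+J^2/4$. Hence
$$D\ge D_-+J/2\ge e+J/2.\tag{2}$$
Let $\pi(t)=\sum_X\omega_1(X)\omega_2(X)$. Then $\pi\le\min(h_1,h_2)\le1$, so $h^2=\alpha^2h_1^2+\beta^2h_2^2+2\alpha\beta\pi\ge\pi^2$. Therefore, for $t\ge\sigma$,
$$\delta/2-f=\tfrac12(1-h_1)^2+\tfrac12(1-h_2)^2+(h-\pi)+(\kappa-1)\ge0.\tag{3}$$
Since $C\int_0^\sigma f=c(a+b-\bar g)$, we obtain
$$\varepsilon_v\ge\Phi+c(\bar g-g)+C\int_\sigma^\infty(\delta/2-f)\,dt\ge0.\tag{4}$$

**Summation.** Let $N(t)$ be the number of clusters. Kruskal's algorithm gives $L_m=\int_0^\infty(N-1)\,dt$. Counting clusters from the leaves upward gives $\sum_v\kappa_v=|V|-N$. Thus $N-1=\sum_v(1-\kappa_v)$, which implies $L_m\le\sum\sigma_v$. Also $\sum_vf_v=N-h_o$, so $\sum_v\int f_v=L_m+\Psi$.

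Points in different clusters at level $t$ are more than $t$ apart. Apply Lemma 2(b,c) to the indicator functions of the clusters:
$$\sum_v\frac{D_v^2}{S_v}=\int_0^\infty t\sum_X\mathcal E(1_X)\,dt\le\sum_{i<j}\Lambda_{ij}|x_i-x_j|^2\le L_S.$$
Lemma 2(a) gives $\sum A_vS_v\le L_S$. Hence $\sum\varepsilon_v\le L_S-C(L_m+\Psi)$. ∎

For a child $u$ of $v$, we have $a_u\le\bar g_u+(\sigma_v-\sigma_u)_+$. Lemma 9 and (4) therefore give
$$\begin{aligned}\bar g_v&\le0.71\,\bar g_u+O\big(\varepsilon_v+(\sigma_v-\sigma_u)_+\big),\\ S_v+D_v&=O\big(\bar g_u+\varepsilon_v+(\sigma_v-\sigma_u)_+\big).\end{aligned}\tag{5}$$

### C.2 Variation of the Scale

Call $v$ *fused* at level $t$ if $\kappa_v(t)=1$ and $\pi(t)\ge0.9$. The shared cluster then has mass at least $0.9$ under each of $\omega_{v1},\omega_{v2},\omega_v$.

> **Lemma 10.**
>
> (i) The integral of $\kappa_v$ over the levels $t\ge\sigma_v$ at which $v$ is not fused is $O(\varepsilon_v)$.
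>
> (ii) The set $\{t<\sigma_v:h_v(t)>3/4\}$ has measure $O(\varepsilon_v)$.
>
> (iii) Let $u$ be a fork with parent $v$. If $\sigma_u\ge\sigma_v/2$, then $|\sigma_u-\sigma_v|=O(\varepsilon_u+\varepsilon_v)$. Otherwise $\sigma_u=O(\varepsilon_u+\varepsilon_v)$. Also $\sigma_o=O(\varepsilon_o+\Psi)$.

*Proof.* (i) By (2), (4) and Lemma 9, both $\delta$ and $\delta/2-f$ have integral $O(\varepsilon_v)$ over $t\ge\sigma_v$. If $\kappa\ge2$, the expression (3) is at least $\kappa/2$. If $\kappa=1$ and $\pi<0.9$, then either some $h_i<0.99$, which bounds (3) below by a constant, or $\delta\ge0.16$.

(ii) For balanced data the set is empty, because $h^2\le\alpha^2+\beta^2$ below $\sigma_v$. Otherwise $\bar g_v\le a+b=O(\varepsilon_v)$.

(iii) Suppose $\sigma_u>\sigma_v$. At each level between them, either $v$ is not fused or $h_u\ge0.9$. Apply (i) and (ii).

Now suppose $\sigma_u<\sigma_v$. It suffices to bound $s_0=\min(\sigma_u,\sigma_v-\sigma_u)$, and we may assume that $\varepsilon_u$ is a sufficiently small multiple of $s_0$. By (ii), $h_u\le3/4$ on half of $(0,\sigma_u)$. By (i), $h_u\ge0.9$ on half of $(\sigma_u,\sigma_v)$. So the double integral in (1), taken at $v$, is at least $\sigma_u(\sigma_v-\sigma_u)/20$. Since $D_-+e\le2\sigma_v$, we get $s_0=O(D_--e)=O(\varepsilon_v)$.

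The claim for the root follows from (ii) and the definition of $\Psi$. ∎

### C.3 Layers and Representatives

A fork $v$ is a *head* if it is the root or $\sigma_v<\sigma_{v^+}/2$. Put $\Delta_v=\sigma_v$ at heads and $\Delta_v=|\sigma_v-\sigma_{v^+}|$ at other forks. By Lemma 10,
$$\sum_v\Delta_v=O(\mathcal D).\tag{6}$$
Cutting the edges above the heads partitions the forks into connected *layers*. The *tips* of a layer are those children of its forks that lie outside it. Each tip is a leaf or a head.

The *standard path* from a fork goes to its first child and then always to second children. Standard paths from different forks share no edge.

If a tip $i$ is a head, let $x_i\in V$ be the end of its standard path, and let $b_i$ be the length of that path. If $i$ is a leaf, let $x_i=i$ and $b_i=0$. Define
$$\nu_i=\min\Big(\sigma_{i^+},\ \min_j|x_i-x_j|\Big),$$
where $j$ ranges over the other tips of the same layer.

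> **Lemma 11.** Summing over the tips of all layers,
> $$\sum_i b_i=O(\mathcal D),\qquad\sum_i(\sigma_{i^+}-\nu_i)=O(\mathcal D),\qquad\sum_i\nu_i\ge L_m-O(\mathcal D).$$

*Proof.* We have $r_u\le S_{u^+}$. Sum (5) along the standard path from a head $i$, using a geometric series. This bounds $b_i$ by a constant times the defects on the path plus the total decrease of $\sigma$ along it. That decrease equals $\sigma_i=\Delta_i$ plus the total increase, and each increase is some $\Delta_u$. The first claim follows from (6).

For the second claim, let $\nu_i<t<\sigma_{i^+}$, and let $X$ be the cluster of $x_i$ at level $t$. It contains the representative of another tip of the layer. Let $v$ be the lowest proper ancestor of $i$ at which $X$ is shared. Then $v$ belongs to the layer and lies strictly above $i^+$.

Let $u$ be the child of $v$ above $i$. All points of $X$ below $u$ lie below $i$, so the triple $(v,u,X)$ determines $i$. By Lemma 10(i), the pairs $(i,t)$ for which $v$ is not fused have total measure $O(\mathcal D)$. If $v$ is fused, then $h_{i^+}(t)\ge\omega_{i^+}(X)\ge\omega_u(X)\ge0.9$, and Lemma 10(ii) applies.

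For the third claim, follow the standard path from each fork until it reaches a tip. Distinct forks reach distinct tips, so $\sum_i\sigma_{i^+}\ge\sum_v\sigma_v-\sum_v\Delta_v$. Now use Theorem 4 and the second claim. ∎

Regard each layer, together with its tips, as a new weighted tree. Place tip $i$ at $x_i$, increase its edge weight by $b_i$, and keep the other weights. Primes denote quantities in these trees. Define
$$g_v^2=\tfrac12\sum_i\omega'_v(i)^2\nu_i^2,\qquad E_{ij}=|x_i-x_j|^2-\tfrac12(\nu_i^2+\nu_j^2)\ge0\quad(i\ne j).$$
Let $\varphi_v$ be the value of $\Phi$ at $(\alpha'_v,g_{v1},g_{v2},S'_v)$ with $D=e$. From now on, a fork is called balanced if these data are balanced.

Apply Lemma 2 to mutually orthogonal vectors of lengths $\nu_i/\sqrt2$. This gives
$$\mathcal E'(x)=\sum_v\frac{g_{v1}^2+g_{v2}^2}{S'_v}+\sum_{i<j}\Lambda'_{ij}E_{ij}.$$
Since $\mathcal E'(x)\le\sum r'$, telescoping within a layer gives
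$$\sum r'\ge\sum_v\varphi_v+C\sum_i\nu_i-c\,g_{\rm head}+\tfrac12\sum_{i<j}\Lambda'_{ij}E_{ij}.$$
Here $g_{\rm head}$ is at most the largest scale in the layer, which is at most the sum of its $\Delta_v$. Sum over all layers and use Lemma 11:
$$\sum_v\varphi_v+\sum_{i<j}\Lambda'_{ij}E_{ij}+\sum_{\rm heads}g_v=O(\mathcal D).\tag{7}$$

### C.4 Most Tips Lie Close to a Center

Let $k=\lceil0.8\log_2d\rceil$. A tip $i$ is *good* if both of the following hold, and *bad* otherwise:

- its first $k+1$ proper ancestors $v_1,\dots,v_{k+1}$ exist in its layer and are balanced;
- $\sum_j\Lambda'_{ij}E_{ij}\le d^{-1.3}\nu_i$.

Let $s_v$ denote the position of $v$ in $T$.

> **Lemma 12.** We have $\sum_{i\ \rm bad}\sigma_{i^+}=O(d^{1.3}\mathcal D)$. For a good tip $i$, put $w=v_k$, and let $u$ be the child of $w$ that is not above $i$. For large $d$,
> $$|x_i-z'_u|^2\le(\tfrac12+d^{-3/4})\nu_i^2,\qquad|z'_u-s_w|\le S'_w+2\sum_{j\text{ below }u}b_j.$$
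> Moreover, $g_w,g_{w1},g_{w2}$ and $S'_w$ lie between $d^{-0.41}\nu_i$ and $d^{-0.39}\nu_i$.

*Proof.* Passing upward through a balanced fork multiplies $\omega'(i)$ by at least $2^{-1.01}$. It multiplies $g$ by a factor in $[2^{-0.51},2^{-0.49}]$. This proves the last assertion.

Suppose $i$ fails the first condition. Let $y$ be the vertex just below its first unbalanced or missing ancestor. Then $\nu_i\le\sqrt2\,2^{1.52k}g_y\,\omega'_y(i)$. Either $y$ is the head of the layer or $g_y=O(\varphi_{y^+})$. By (7), these tips have $\sum\nu_i=O(d^{1.22}\mathcal D)$. The tips failing the second condition have $\sum\nu_i=O(d^{1.3}\mathcal D)$, also by (7). Lemma 11 gives the first assertion.

Now let $i$ be good. Since $w$ and its parent are balanced, $R'_w\ge0.34S'_w$, and so $r_w\ge S'_w/20$. For $j$ below $u$, Lemma 2(c) gives $\Lambda'_{ij}\ge2^{-1.01k}\omega'_u(j)/(6S'_w)$. Hence
$$\sum_j\omega'_u(j)E_{ij}=O(d^{-0.88})\nu_i^2 .$$
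Because $E\ge0$, the variance of the $x_j$ under $\omega'_u$ is at least $\frac12\sum_j\omega'_u(j)\nu_j^2-g_u^2$. Subtracting it from $\sum_j\omega'_u(j)|x_i-x_j|^2$ gives
$$|x_i-z'_u|^2\le\tfrac12\nu_i^2+g_u^2+\sum_j\omega'_u(j)E_{ij}\le(\tfrac12+d^{-3/4})\nu_i^2 .$$

Finally, let $\mathbf e_y$ be the unit vector from $s_{y^+}$ to $s_y$. We claim that
$$|z'_y-s_{y^+}-R'_y\mathbf e_y|\le2\sum_j\omega'_y(j)b_j.$$
This is immediate at tips. It passes from children to parent because $\alpha'_yR'_{y1}=\beta'_yR'_{y2}=\alpha'_y\beta'_yS'_y$ and $\mathbf e_{y1}+\mathbf e_{y2}=\mathbf e_y$. Take $y=u$. ∎

### C.5 Proof of Theorem 5

> **Lemma 13.** Let $X_1,X_2,X_3$ be independent and identically distributed on a tree of length $\ell$ in Euclidean space. Put $P=|X_1-X_2|\,|X_2-X_3|\,|X_3-X_1|$. Then $\mathbb EP^2\le\ell^6/54$.

*Proof.* The shortest network on three points has legs $p\ge q\ge r\ge0$, which meet at $120^\circ$ if $r>0$. The sides of the triangle are therefore at most $p+q$, $p+\frac34r$ and $q+\frac34r$. Apply AM–GM with the first of these halved. This gives $P\le(p+q+r)^3/4\le\ell^3/4$.

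It remains to show that $\mathbb EP\le2\ell^3/27$. Each distance is at most the length of the set of tree points separating the pair. So fix three distinct points $y_1,y_2,y_3$ of zero mass in the interiors of edges. It suffices to bound by $2/27$ the probability that each $y_k$ separates the two $X_j$ with $j\ne k$.

If no $y_k$ lies between the other two, let $p_1,p_2,p_3$ be the masses of the three outer parts. Otherwise let them be the masses of the two end parts and of everything between. In both cases the probability equals $2p_1p_2p_3\le2/27$. ∎

*Proof of Theorem 5.* We may assume $\ell\le2d^{-1/3}$. Put the origin on the tree, so that $|z_i|=O(d^{-1/3})$. Let $\eta=d^{-3/4}$, $y_i=x_i-z_i$ and $G_{ij}=2\langle y_i,y_j\rangle$.

Group the indices into classes with equal $z_i$. Within a class of size $n_0$, the diagonal entries of $G$ are at most $1+2\eta$ and the others are at most $2\eta$. Splitting a vector into its positive and negative parts shows that this diagonal block has operator norm at most $2+4\eta n_0$. These norms sum to $O(d^{1/4})$. Since $G$ is positive semidefinite, $\|G\|=O(d^{1/4})$.

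Within a class we also have $\sum|y_i|^2\ge n_0^{-1}\sum_{i<j}|x_i-x_j|^2$. Hence $\operatorname{tr}G=(1+o(1))n$.

Let $M$ be $G$ with its diagonal set to zero. Define
$$Z_{ij}=|z_i-z_j|^2,\qquad U_{ij}=Z_{ij}+2\eta+2\langle y_i-y_j,z_i-z_j\rangle .$$
By hypotheses 1 and 2, the matrix $U-M$ has nonnegative entries. Therefore
$$\operatorname{tr}(U-M)^3\ge0.\tag{8}$$

The matrices with entries $\langle y_i,z_j\rangle$ and $\langle y_i,z_i\rangle$ both have squared Frobenius norm $O(d^{1/4}\cdot d^{1/3})$. For the second matrix, use the sum of the block norms. Thus
$$\|U-Z\|_F=O(d^{7/24}),\qquad\|Z\|_F=O(d^{1/3}),\qquad\operatorname{rank}U=O(d^{1/4}).$$
It follows that $\operatorname{tr}U^3=\operatorname{tr}Z^3+o(d)$, and that
$$|\operatorname{tr}U^2M|\le\|U\|_F^2\|M\|=O(d^{11/12}),\qquad|\operatorname{tr}UM^2|\le\sqrt{\operatorname{rank}U}\,\|U\|_F\|M\|^2=O(d^{23/24}).$$
So (8) gives $\operatorname{tr}Z^3\ge\operatorname{tr}M^3-o(d)$.

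We have $M\succeq G-(1+2\eta)I$, and $G$ has rank at most $d$. For $\lambda\ge0$,
$$(\lambda-1)^3-(\mu-1)^3-3(\mu-1)^2(\lambda-\mu)=(\lambda-\mu)^2(\lambda+2\mu-3)\ge0 .$$
Apply this to the $d$ largest eigenvalues of $G/(1+2\eta)$, and use the monotonicity of eigenvalues:
$$\operatorname{tr}M^3\ge d(\mu-1)^3-(n-d)-o(d)=d\mu(\mu-1)(\mu-2)-o(d).$$
Lemma 13 gives $\operatorname{tr}Z^3\le n^3\ell^6/54+o(d)$. Comparing these estimates proves the theorem. ∎

### C.6 Proof of Theorem 6

**Step 1: Pieces.** Give each fork the budget
$$B_v=\varepsilon_v+\varphi_v+\Delta_v+\sum_{\text{tips }i:\ i^+=v}(b_i+\sigma_v-\nu_i).$$
Write $B(\cdot)$ for sums of budgets. By Theorem 4, (6), (7) and Lemma 11, the total budget is $O(\mathcal D)$.

Let $n_*=\lceil2.025d\rceil$. In each layer, repeatedly take a lowest fork with at least $n_*$ remaining descendants, counting itself, and remove them as a *piece*. Each such piece is connected and has between $n_*$ and $2n_*-1$ forks. Any remainder forms one more piece, which contains the head.

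Let $\sigma_Q$ be the largest scale in a piece $Q$, and give $Q$ the weight $|Q|\sigma_Q$. The total weight $W$ satisfies $W\ge L_m\ge d^{4/3}\mathcal D$. Keep $Q$ if

1. $B(Q)\le d^{-0.32}\sigma_Q$;
2. at most $d^{0.01}$ pieces of its layer hang directly below it;
3. at most $d^{0.99}$ of the tips attached to it are bad.

The pieces failing condition 1 have total weight $O(d^{1.32}\mathcal D)=o(W)$. They include every piece containing a head, since such a piece has $B(Q)\ge\sigma_Q$.

Under condition 1, all scales and all $\nu_i$ in $Q$ are $(1-o(1))\sigma_Q$. A piece directly below $Q$ then has weight at least $n_*\sigma_Q/3$. So condition 2 removes weight $O(d^{-0.01}W)$. By Lemma 12, condition 3 removes weight $O(d^{1.31}\mathcal D)=o(W)$. This proves (a).

**Step 2: The core.** Fix a kept piece and rescale so that $\sigma_Q=1$. Let $n_v$ count the descendants of $v$ in $Q$, including $v$. Put $\xi_v=\bar g_v+g_v\le2$. For a child $u\in Q$ of $v\in Q$, (5) and Lemma 9 give
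$$\xi_v\le0.71\xi_u+O(B_u+B_v),\qquad D_v=O(\xi_u+B_u+B_v).$$

Join each fork to a child in $Q$ with the largest $n_u$, if it has one. This partitions $Q$ into paths. The $j$th fork from the bottom of such a path has $n_v<2^j$. Only $O(d^{0.08})$ paths contain a fork with $n_v\ge d^{0.92}$, because their lowest such forks have disjoint sets of descendants. Sum geometric series along these paths, using $\log_20.71<-0.494$:
$$\sum_{n_v\ge d^{0.92}}(\xi_v+D_v)=O\big(B(Q)+d^{-0.37}\big).\tag{9}$$

For a power of two $m\in[d^{0.92},d^{0.95}]$, consider the subtree $\{v\in Q:n_v\ge m\}$. Its lowest forks have $m\le n_v<2m$, so different values of $m$ have disjoint sets of lowest forks. There are $\Omega(\log d)$ choices of $m$. By (9), one of them satisfies
$$\sum_{v\text{ lowest}}\bar g_v=o\big(B(Q)+d^{-0.37}\big).\tag{10}$$
Call this subtree the *core*, and let $\ell$ be its length. In the original scale this length is $\ell_Q$.

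**Step 3: The price.** Let $v$ be a core fork with at least one core child. If it has only one, label that child $v1$. Define
$$y_v=\begin{cases}\beta_v^2S_v&\text{one core child, and }v\text{ is not the top of }Q,\\ \beta_vS_v&\text{one core child, and }v\text{ is the top},\\ S_v&\text{two core children}.\end{cases}$$
Since $r_u=R_u-\alpha_u\beta_uS_u$ and $R_{v1}=\beta_vS_v$, we have $\ell\le\sum y_v$.

The number $A^*=A_v-y_v/(4S_v)$ is at least $\frac12>C^2$. So (4) and AM–GM give
$$\varepsilon_v-y_v/8\ge\sqrt{A^*}\,e-c(a_{v1}+a_{v2}-\bar g_v).$$
Put $\theta=c-\frac35$. In the three cases, parts (ii), (iii) and (iv) of Lemma 8 bound the right side below by
$$-\theta(a_{v1}-\bar g_v),\qquad-\theta a_{v1},\qquad-\theta(a_{v1}+a_{v2}-\bar g_v),$$
respectively. Here we used the inequality $\bar g\ge g$ from C.1. Summing gives
$$\sum_{v\in Q}\varepsilon_v\ge\frac\ell8-\theta\sum_{v\text{ lowest}}\bar g_v-\theta\sum_u(a_u-\bar g_u)_+,\tag{11}$$
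where $u$ ranges over the core forks other than the top.

A term of the last sum is positive only if $\sigma_u<\sigma_v$, where $v=u^+$. Below $\sigma_v$ we have $h_u\le|\omega_{v1}-\omega_{v2}|_t$. Cauchy–Schwarz therefore gives
$$a_u-\bar g_u\le\sqrt{(\sigma_v-\sigma_u)/\sigma_u}\;D_v=o(D_v).$$
Now (9), (10) and (11) prove (b).

**Step 4: The length.** Each component $F$ of $Q$ minus the core has fewer than $m$ forks and hangs from a core fork $F^+$. Discard the following tips of $Q$.

- Discard the bad tips. There are at most $d^{0.99}$.
- Discard the tips of every $F$ that has a piece of the layer hanging below it, or that satisfies $B(F)+B_{F^+}>d^{-0.34}$. There are $O(d^{0.02})$ such components, so this removes $O(d^{0.97})$ tips.
- Discard the good tips whose fork $w$ from Lemma 12 lies outside $Q$. There are at most $2^k$.
- Discard the good tips whose fork $w$ lies in the core. Such a fork has $g_w\ge d^{-0.41}/2$, so by (9) there are $O(d^{0.09})$ of them. They account for $O(d^{0.89})$ tips.

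By condition 2, $Q$ had $|Q|-O(d^{0.01})$ tips. Hence $n=(1+o(1))|Q|$ tips remain.

For each remaining tip, take the center $z'_u$ from Lemma 12. Its fork $w$ lies in a component $F$ that contains all descendants of $w$ in the layer. By Lemma 9 and a geometric series, the path from $w$ to $F^+$ has length $O(g_w+B(F)+B_{F^+})$. With Lemma 12, this places the center within $O(d^{-0.34})$ of the core.

Both children of $w$ have $g\le d^{-0.39}$. By Cauchy–Schwarz, each has $\Omega(d^{0.78})$ tips below it. A binary forest with $O(d)$ leaves has $O(d^{0.22})$ such forks, so there are at most $d^{1/4}$ centers.

Theorem 5 now applies, with $2.025-o(1)\le\mu\le4.05+o(1)$. On $[2.025,4.05]$,
$$\frac{54(\mu-1)(\mu-2)}{\mu^8}\ge\frac1{216}.$$
Indeed, this holds at both endpoints, and the left side first increases and then decreases. Thus $\ell\ge(6^{-1/2}-o(1))\mu d^{-1/3}$, which is (c). ∎

## D Proofs for Section 4

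By Section 2.2, any weighted tree gives a network through its leaves and $z_o$ of length at most
$$\sum_v\Gamma_v+\tfrac12\alpha_o\beta_oS_o,\qquad\Gamma_v=\tfrac12\Big(A_vS_v+\frac{|z_{v1}-z_{v2}|^2}{S_v}\Big).\tag{12}$$

### D.1 The Binary Tree of a Simplex

Take $m=2^j$ orthonormal vectors as the leaves of a complete binary tree. At height $i$, set $\alpha=\frac12$ and $S=\sqrt{8/3}\,2^{-(i-1)/2}$. The resulting edge weights are positive. Equality holds in Lemma 8(i) at every fork, so
$$\sum_v\Gamma_v=c(m-m^{-1/2}),\qquad\alpha_o\beta_oS_o=(3m)^{-1/2}.\tag{13}$$
In particular, the vectors and the origin can be connected with length $cm+O(m^{-1/2})$.

### D.2 Proof of Lemma 7

**The sausage.** Start with a unit regular simplex $p_0,\dots,p_9$ in $\mathbb R^9$. Let $p_{j+10}$ be the reflection of $p_j$ in the hyperplane through $p_{j+1},\dots,p_{j+9}$. Put $t_j=|p_j-p_0|^2-1$. Then $t_0=-1$ and $t_1=\dots=t_9=0$. The parallelogram identity gives
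$$t_{j+10}+t_j=\tfrac29(1+t_{j+1}+\dots+t_{j+9}).\tag{14}$$

The shift $p_j\mapsto p_{j+1}$ extends to an isometry. It advances by some distance $h$ along an axis and preserves distance from that axis. Thus $|p_j-p_0|^2-h^2j^2$ is bounded and nonnegative. Averaging (14) over $j$ removes the bounded part and gives $\frac{110}3h^2=\frac29$. So $h^2=1/165$.

It follows that $t_j\ge0$ for $j\ge13$. Equation (14) gives the same for $j=10,11,12$. Hence the $p_j$ are at mutual distance at least $1$.

**Its length per point.** Take $\alpha=0.64$, $\beta=0.36$ and $A=1-\alpha\beta=0.7696$. Let $\zeta_0=p_0$ and $\zeta_j=\alpha\zeta_{j-1}+\beta p_j$. Expanding in squared distances shows that $|p_j-\zeta_{j-1}|^2$ converges geometrically to
$$\frac1{1+\alpha}\sum_{i\ge1}\beta\alpha^{i-1}(1+t_i)=\frac{1+\beta F/\alpha}{1+\alpha},\qquad F=\sum_{i\ge1}t_i\alpha^i .$$
Write this limit as $\lambda^2/A$. Multiplying (14) by $\alpha^{j+10}$ and summing gives
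$$F=\frac{\alpha^{10}\big(1+\frac2{9\beta}\big)}{1+\alpha^{10}-\frac2{9\beta}(\alpha-\alpha^{10})}=0.029901\ldots$$
Therefore $\lambda=0.69076\ldots$, and we set
$$\tau=\frac{\lambda-C}{h}=0.2688\ldots$$

**Replacing points by simplices.** Scale the sausage by $\sqrt2g$ and keep $p_0,\dots,p_n$, where $n=\lceil\ell/(\sqrt2gh)\rceil$. Lay its axis along $I$, with its transverse directions in $H'$. Then translate it by $g$ in a new direction of $H'$.

Replace each of $p_1,\dots,p_n$ by $m$ orthonormal vectors in new coordinates, translated so that their centroid is that point. Let $Y$ be the resulting $nm$ points. Each lies at squared distance $1-g^2$ from its centroid, and distinct centroids are at least $\sqrt2g$ apart. This proves (a) and (b).

Form a chain of $n$ forks, each with the above $\alpha$ and with $S=\sqrt2g\lambda/A$. The first child of fork $j$ is fork $j-1$, or the leaf $p_0$ when $j=1$. Its second child is the root of the tree from D.1 on the $j$th simplex. The edges between chain forks have weight $\beta^2S>0$. The edges above the simplices have weight $\alpha S-g/\sqrt3$, which is positive because $\alpha S>0.8g$.

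By (12) and (13), the resulting network has length at most
$$n\big(c(m-g)+\sqrt2g\lambda\big)+O(g)=c|Y|+\tau\ell+O(g).$$
It passes within $O(g)$ of both ends of $I$. Joining it to them proves (c). ∎

### D.3 Proof of the Upper Bound in Theorem 1

**Orthonormal systems.** Let $q$ be a large prime and $\gamma$ a nonsquare in $\mathbb F_q$. Choose $K$ values of $a\in\mathbb F_q$, where $K\in[q^{0.6},2q^{0.6}]$ is a power of two. For each such $a$, consider the $q^3$ functions
$$f(s,t)=a(s^2-\gamma t^2)+b_1s+b_2t+b_0 .$$
Define
$$\mathbf v_f=q^{-1}\big(1_{\operatorname{graph}f}-q^{-1}\mathbf 1\big)\ \oplus\ q^{-1/2}\mathbf e_{a,b_1,b_2}\ \in\ \mathbb R^{q^3}\oplus\mathbb R^{Kq^2},$$
where the $\mathbf e_{a,b_1,b_2}$ are orthonormal. The first components of $\mathbf v_f$ and $\mathbf v_{f'}$ have inner product $(|\{f=f'\}|-q)/q^2$.

Two functions with the same $a$ agree at $q^2$, $q$ or $0$ points. Checking these three cases shows that the vectors with a given $a$ are orthonormal. Two functions with different $a$ agree at $1$ or $q+1$ points. Their vectors therefore have inner product at most $q^{-2}$.

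**One group.** Translate the system indexed by $a$ by $q^{-1}\mathbf u_a$, where the $\mathbf u_a$ are orthonormal and span a new space $H$. All distances are now at least $\sqrt2$.

Split each system into sets whose common size is a power of two in $[q^{2.9},2q^{2.9}]$, discarding $o(q^3)$ points. By D.1, the remaining points can be joined to their center $q^{-1}\mathbf u_a$ with length $c$ per point, plus $O(q^{-1.35})$.

Also by D.1, the centers and the origin are joined by a tree in $H$ with $O(K)$ edges and length $(cK+O(1))/q$. Replace every edge using Lemma 7, with a power of two $m\in[q^{2.1},2q^{2.1}]$ and mutually orthogonal new spaces $H'$. This adds $O(q^{2.75})$ dimensions. By parts (a) and (b) of that lemma, all distances remain at least $\sqrt2$.

We now have $n_0\ge(1-o(1))Kq^3$ points in dimension $(1+o(1))q^3$, all with norms in $[1,2]$. Since $g=o(1/q)$, they are joined to the origin with length at most
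$$cn_0+(\tau c+o(1))K/q .$$

**Many groups.** Take $q$ independent uniformly random rotations of this group. By concentration on the sphere, the inner product of two points from different copies exceeds $1/q$ with probability $e^{-\Omega(q)}$. There are only polynomially many pairs, so some choice of rotations avoids all these events.

Place the copies at intervals of $2q^{-1/2}$ along one new coordinate axis, and join their origins along it. All distances remain at least $\sqrt2$. The added length is $O(q^{1/2})=o(K)$.

The resulting set has $n=qn_0\ge(1-o(1))Kq^4$ points, and
$$\frac{L_S}{L_m}\le\frac{cn+(\tau c+o(1))K}{\sqrt2\,(n-1)}\le C+(\tau C+o(1))q^{-4}.$$
It lies in dimension $(1+o(1))q^3$. By the prime number theorem, for every large $d$ it fits in $\mathbb R^d$ for some prime $q=(1-o(1))d^{1/3}$. Since $\tau C<0.181$, this completes the proof of Theorem 1. ∎
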